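\documentclass[12pt]{article}
\usepackage[letterpaper,margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[authoryear]{natbib}
\newtheorem{assumption}{Assumption}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\newcommand{\R}{\mathbb{R}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\cV}{\mathcal{V}}

\begin{document}
\title{\Large Nonparametric Identification of Production Function and Markup from Revenue Data with Persistent Demand Shocks}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Existing nonparametric results recover production functions and markups from revenue when unobserved demand shocks are absent, transitory, or separated from productivity by an instrument. We allow demand shocks to be persistent and to depend on productivity, with no functional form for the joint law of motion and no outside instrument. With one demand shock, revenue and inputs identify markups up to scale unless demand belongs to an explicit class, for which we derive the exact identified set. With any finite number of shocks and as many observed outcomes, markups are identified up to at most three parameters. In all of these cases, local constant returns to scale identifies the levels of markups and output elasticities.
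\end{abstract}

\section{Introduction}

Production functions estimated on firm data are the main source of evidence on total factor productivity (TFP). Through the formula of \citet{hall} and \citet{dlw}, they are also a main source of evidence on markups (see \citealp{fgrt} for a review). The data usually record sales and not physical output. It has been understood since \citet{ma} that the difference matters when firms set prices, and \citet{bond} show that a revenue elasticity inserted in the markup formula says nothing about the markup.

\citet{kg} and \citet{dl} address the problem with a constant elasticity of demand. \citet{ks} give a nonparametric solution. They identify markups up to scale when TFP has an additive independent innovation and firms with the same observed characteristics face the same demand curve, apart from a quality shifter that can be merged with TFP. The strongest result we know is that of \citet{cks}, who add a scalar unobserved demand shock. Their shock is a moving average of finite order and is independent of the TFP innovation. They can accommodate a persistent shock, other than quality, when a supply-side instrument such as lagged R\&D is available.

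This paper removes these restrictions on the shocks. Productivity and demand may both be persistent, may be correlated, and may feed back on each other through a nonseparable law of motion. We use no outside instrument and, for the main results, no completeness condition. We keep the usual timing of input choices and the requirement that observed outcomes reveal the firm's state. The relevance condition that we need can be checked in the data. With one demand shock and a Gaussian vector autoregression, it says only that the autoregressive matrix is not zero.

The argument has three steps. The first uses ratios of transition densities to find the firms that have the same unobserved state but different capital and labor. It does not try to tell productivity from demand. The second compares the variable profits of these firms and obtains the isoquants from the envelope theorem. The third assigns output levels to the isoquants. Here the Hicks neutrality of TFP, which is already part of the model, does the work that the additive law of motion does in the earlier papers.

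The results depend on the number of demand shocks. With none, we obtain the conclusion of \citet{ks} without their additive innovation or their rank condition. With one, revenue and inputs identify markups up to scale unless a common transformation of revenue is affine in a Box--Cox transformation of output. For that class we find the exact identified set, which has at most one parameter besides scale. With more shocks and correspondingly more observed outcomes, at most two parameters besides scale are undetermined, however many shocks there are. Local constant returns to scale removes all of them. We also show that the results fail if the relevance condition is dropped or if demand heterogeneity is left entirely unrestricted.

Section \ref{sec:obstacle} recalls why unobserved demand obstructs identification. Subsections \ref{sub:setting} and \ref{sub:example} give the model and an example. Subsection \ref{sub:np} proves the main results, subsection \ref{sub:crs} fixes the remaining parameters, and subsection \ref{sub:alt} examines other settings. Section \ref{sec:conclusion} concludes.

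\section{Obstacles from Unobserved Demand}\label{sec:obstacle}

A firm's markup is the output elasticity of material divided by the share of material in revenue. The share is observed, so everything turns on the elasticity. Take any candidate production function. One can give each firm a constant-elasticity revenue curve that passes through its observed revenue and has the slope required by its first-order condition. Thus the first-order conditions in one cross section do not restrict the technology. Results of this kind are in \citet{bond} and \citet{vd}.

The proxy method of \citet{op}, \citet{lp} and \citet{acf} adds timing assumptions and inverts an input choice for TFP. The inversion fails when the input also responds to unobserved demand \citep{fhs,dli}. \citet{cks} restore it by first recovering the demand shock from an instrumental variable quantile regression. Distant lags are valid instruments in their model because the shock dies out. A persistent shock is correlated with every lag of every input, and so this route is closed.

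\section{Identification}

\subsection{Setting}\label{sub:setting}

We fix a period and omit firm and time indices. Let $y$, $r$ and $x=(m,k,l)$ be the logarithms of output, revenue, and the inputs of material, capital and labor. Material is flexible and has a common log price $p^m$, while $w=(k,l)$ is predetermined. Output and revenue are
\[
y=f(x)+\omega,\qquad r=\varphi(y,u),
\]
where $\omega$ is TFP and $u\in\R^{d-1}$ collects the unobserved demand shocks. We call $\xi=(\omega,u)\in\R^d$ the firm's \emph{state}. The model of \citet{ks} has $d=1$, and that of \citet{cks} has $d=2$.

Let $Y(\cdot,u)$ be the inverse of $\varphi(\cdot,u)$. The markup is $\mu(r,u):=\partial Y(r,u)/\partial r$. Material expenditure, its revenue share and variable profit are
\[
M:=\exp(p^m+m),\qquad s:=M/e^r,\qquad \Pi:=e^r-M .
\]
Subscripts naming a variable denote partial derivatives, $j$ ranges over $\{k,l\}$, and smooth means $C^\infty$.

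\begin{assumption}[Model]\label{a:model}
(a) The sets $\Xi\subset\R^d$ and $\cW\subset\R^2$ of values of $\xi$ and $w$ are open and connected. Material $m(\xi,w)$ and revenue $r(\xi,w)$ are smooth on $\Xi\times\cW$. Let $\cX$ and $\cD$ be the resulting sets of values of $x$ and of $(r,u)$. (b) $f$ and $Y$ are smooth near $\cX$ and $\cD$, with $f_m>0$ and $\mu>0$. (c) For all $(\xi,w)$,
\begin{align}
Y(r,u)&=f(x)+\omega,\label{eq:rev}\\
f_m(x)&=\mu(r,u)\,s.\label{eq:foc}
\end{align}
\end{assumption}

Equation \eqref{eq:foc} is the first-order condition for maximizing $\Pi$ over $m$.

\begin{assumption}[Proxies]\label{a:proxy}
There is an observed $d$-vector $a=A(\xi,w)$ that includes $m$. The map $A$ is smooth, and each $A(\cdot,w)$ is a diffeomorphism of $\Xi$ onto an open set $\mathcal A_w$. Either $r$ is a component of $a$, or it is observed with an error that has mean zero given $(a,w)$.
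\end{assumption}

When $d=1$ we take $a=m$, which is the usual monotonicity assumption. When $d=2$ we can take $a=(r,m)$; Lemma \ref{l:proxy} gives a primitive condition on demand for this. Each further shock calls for a further outcome that is a function of $(\xi,w)$, as in the discussion of multiple proxies in \citet{abbp}. Assumptions \ref{a:model} and \ref{a:proxy} make $\cX$ open and connected.

\begin{assumption}[Timing]\label{a:timing}
There are an observed history $h$ and a set $\cH$ of its values such that, for every $h\in\cH$, (a) $w$ has full support in $\cW$ given $h$, and (b) the density $p_h$ of $\xi$ given $(w,h)$ does not depend on $w$, and is smooth and positive on $\Xi$.
\end{assumption}

The independence in (b) follows from the standard timing. Suppose that $\xi_t$ is a first-order Markov process with respect to the firm's information, and that $w_t$ is chosen at $t-1$. Then $h=(a_{t-1},w_{t-1})$ reveals $\xi_{t-1}$, and so $\xi_t$ is independent of $w_t$ given $h$. Longer histories accommodate processes of higher order, and the transition may depend on past inputs. Part (a) asks for variation in capital and labor that the history does not explain, as in \citet{ks}.

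\begin{assumption}[Data]\label{a:data}
We know $p^m$, the sets $\mathcal A_w$, the distribution of $(w,h)$, the distribution of $a$ given each $(w,h)$, and the mean of observed revenue given each $(a,w)$.
\end{assumption}

In particular, true revenue is a known function of $(a,w)$. A \emph{structure} is a collection of functions and distributions that satisfies Assumptions \ref{a:model}--\ref{a:timing} for the given $\cW$ and $\cH$. Two structures are \emph{equivalent} if they generate the same objects in Assumption \ref{a:data}. Tildes mark a structure equivalent to the true one. Assumptions \ref{a:rel}--\ref{a:sc} below are imposed on the true structure only.

Replacing $(f,\omega,Y)$ by $(c+bf,\,b\omega,\,c+bY)$ with $b>0$ gives an equivalent structure and multiplies markups by $b$. Identification up to scale and location is therefore the most that can be expected without more information.\footnote{We do not require $\mu>1$. Requiring it would intersect each identified set below with the restriction $\tilde\mu>1$.}

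\subsection{Identification in a Parametric Example}\label{sub:example}

Let $f=\theta_m m+\theta_k k+\theta_l l$ with $0<\theta_m<1$, and let $r=\alpha(u)+uy$ with $0<u<1$. The markup is $1/u$. The pair $(\omega,u)$ follows any process that satisfies Assumption \ref{a:timing}.

\paragraph{Step 1: Responses at a Fixed State.} By \eqref{eq:foc}, $s=\theta_m u$. Solving $p^m+m=r+\ln s$ for $m$ gives
\[
m=\frac{\alpha(u)+u\omega+\ln s-p^m}{1-s}+\frac{s}{1-s}\left(\frac{\theta_k}{\theta_m}k+\frac{\theta_l}{\theta_m}l\right).
\]
The first term is a function of $\xi$ and is independent of $w$ given $(s,h)$. A regression of $m$ on $w$ given $(s,h)$ therefore recovers the slopes $m_j$, however persistent $u$ may be.

\paragraph{Step 2: Isoquants.} The slopes give $\theta_j/\theta_m=m_j(1-s)/s$. Hence $f$ is known up to an increasing transformation.

\paragraph{Step 3: Output Levels.} The transformation need not be affine. If $f>c$ on $\cX$, then
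\[
r=\tilde u+\exp(\tilde f+\tilde\omega),\qquad \tilde f=\ln(f-c),\quad\tilde\omega=\ln u,\quad\tilde u=\alpha(u)+u(c+\omega).
\]
This equivalent structure has markups $\mu/(f-c)$. It treats the true demand shock as productivity. Proposition \ref{p:sharp} lists all demand systems that allow a confusion of this kind.

\subsection{Nonparametric Identification}\label{sub:np}

\subsubsection{Step 1: Identification of Responses at a Fixed State}

Fix $h_0\in\cH$, write $p_0:=p_{h_0}$, and define the log likelihood ratios $L_h:=\ln(p_h/p_0)$.

\begin{assumption}[Relevance]\label{a:rel}
There is no smooth simple closed curve in $\Xi$ along which every $L_h$, $h\in\cH$, is constant.
\end{assumption}

The Jacobian of $A(\cdot,w)$ cancels from a ratio of densities, so the assumption can be checked using the distribution of $a$ at any one $w$. It is empty when $d=1$. If $\xi_t=B\xi_{t-1}+e_t$ with nondegenerate Gaussian $e_t$, and the histories cover an open set of lagged states, then the $L_h$ are affine and the assumption holds exactly when $\operatorname{rank}B\ge d-1$. For $d=2$ it thus covers two persistent shocks as well as one persistent and one transitory shock.

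\begin{prop}\label{p:state}
Suppose that Assumptions \ref{a:model}--\ref{a:rel} hold. For every equivalent structure there is a diffeomorphism $\Theta:\Xi\to\tilde\Xi$, not depending on $w$, such that
\[
\tilde A(\Theta(\xi),w)=A(\xi,w),\qquad \tilde m(\Theta(\xi),w)=m(\xi,w),\qquad \tilde r(\Theta(\xi),w)=r(\xi,w).
\]
\end{prop}

\begin{proof}
Let $\Theta_w:=\tilde A(\cdot,w)^{-1}\circ A(\cdot,w)$. Both structures give the same distribution of $a$ given $(w,h)$, so $\Theta_w$ carries $p_h$ to $\tilde p_h$ for all $w$ and all $h\in\cH$. Fix $w_0$ and put $T_w:=\Theta_{w_0}^{-1}\circ\Theta_w$. Each $T_w$ is a diffeomorphism of $\Xi$, it depends smoothly on $w$, and $T_{w_0}$ is the identity. Since $\cW$ is connected, $\det DT_w>0$. As $T_w$ preserves every $p_h$,
\begin{equation}\label{eq:inv}
p_0(T_w\xi)\det DT_w(\xi)=p_0(\xi),\qquad L_h(T_w\xi)=L_h(\xi).
\end{equation}
It suffices to show that every $T_w$ is the identity, because $m$ and $r$ are known functions of $(a,w)$. Suppose instead that the open set $O:=\{\xi:T_{w_1}\xi\ne\xi\}$ is nonempty for some $w_1$.

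Let $n$ be the largest dimension of $\operatorname{span}\{\nabla L_h(\xi):h\in\cH\}$ over $\xi\in O$. Near a point where it is attained, use $n$ of the $L_h$ as the first $n$ coordinates on a small box in $O$. By maximality, every $L_h$ depends only on these coordinates in the box. If $n\le d-2$, a circle in the last two coordinates violates Assumption \ref{a:rel}. Hence there is a vector $\Lambda$ of $d-1$ log likelihood ratios such that the open set $U:=\{\xi:\operatorname{rank}D\Lambda(\xi)=d-1\}$ meets $O$. By \eqref{eq:inv}, $T_wU=U$. (If $d=1$, then $\Lambda$ is empty and $U=\Xi$.)

Define a vector field $X$ on $U$ by its action on functions $g$:
\[
Xg:=\frac{1}{p_0}\det\begin{pmatrix}D\Lambda\\ Dg\end{pmatrix}.
\]
It is tangent to the level curves of $\Lambda$, and its length is $J/p_0>0$, where $J:=\det(D\Lambda\,D\Lambda^{\top})^{1/2}$. Its maximal integral curves therefore trace out the connected components of the sets $\Gamma_c:=U\cap\Lambda^{-1}(c)$. By \eqref{eq:inv}, $X(g\circ T_w)=(Xg)\circ T_w$. So $T_w$ maps maximal integral curves to maximal integral curves and preserves their time parameter.

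With $\ell$ denoting arc length, the coarea formula gives
\[
\int_{\R^{d-1}}\Big(\int_{\Gamma_c}\frac{p_0}{J}\,d\ell\Big)dc=\int_Up_0\,d\xi\le1 .
\]
The inner integral is the total time that $X$ needs to traverse $\Gamma_c$, and it is finite for almost every $c$. Since $\Lambda(O\cap U)$ is open, we can choose $\xi_1\in O\cap U$ on a level set with finite total time. (If $d=1$, the total time is $\int p_0=1$.) Let $\gamma:I\to U$ be the maximal integral curve with $\gamma(0)=\xi_1$. The set $\{T_w\xi_1:w\in\cW\}$ is connected, contains $\xi_1$ and lies in one $\Gamma_c$, so it lies in $\gamma(I)$. Consequently there are shifts $\sigma(w)$ with
\[
T_w\gamma(\tau)=\gamma(\tau+\sigma(w)),\qquad I+\sigma(w)=I .
\]

If $\gamma$ is not periodic, it is injective, and $I$ is bounded because the total time is finite. Then $\sigma(w_1)=0$, which contradicts $\xi_1\in O$. If $\gamma$ has minimal period $P$, then $\sigma$ is a continuous map from $\cW$ to $\R/P\mathbb Z$ with $\sigma(w_0)=0\ne\sigma(w_1)$. Its image contains an arc and hence generates the group $\R/P\mathbb Z$. By \eqref{eq:inv}, each $L_h\circ\gamma$ is invariant under all these shifts and is therefore constant. This contradicts Assumption \ref{a:rel}.
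\end{proof}

\begin{rem}
The responses have a closed form wherever $d$ likelihood ratios have independent gradients. Let $Q(a,w)$ be the corresponding vector of log ratios of observed densities of $a$ given $(w,h)$. Then $Q(A(\xi,w),w)$ does not depend on $w$, and so $A_j=-(D_aQ)^{-1}Q_j$. The proof also shows that Assumptions \ref{a:timing} and \ref{a:rel} are needed only near each $w$, with a set $\cH$ that may vary with the neighborhood, because $\Theta_w$ is then locally constant.
\end{rem}

\subsubsection{Step 2: Identification of Isoquants}

\begin{prop}\label{p:iso}
Suppose that Assumptions \ref{a:model}--\ref{a:rel} hold. Then $f_k/f_m$ and $f_l/f_m$ are identified on $\cX$ by
\begin{equation}\label{eq:env}
\frac{f_j(x)}{f_m(x)}=\frac{r_j(\xi,w)}{s}-m_j(\xi,w)=\frac{\Pi_j(\xi,w)}{M}.
\end{equation}
\end{prop}

\begin{proof}
Differentiating \eqref{eq:rev} in $j$ at fixed $\xi$ gives $\mu r_j=f_mm_j+f_j$. Dividing by $f_m=\mu s$ gives \eqref{eq:env}. By Proposition \ref{p:state}, its right side is the same in all equivalent structures.
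\end{proof}

The gradients of $\tilde f$ and $f$ are thus positively proportional. Using $(f,k,l)$ as local coordinates, we see that near each point of $\cX$ we have $\tilde f=G(f)$ for a smooth $G$ with $G'>0$.

\subsubsection{Step 3: Identification of Production Function and Markup}

To restrict $G$, we need firms with the same state to be seen at different points of their revenue curve.

\begin{assumption}[Imperfect substitution]\label{a:sub}
At every $x\in\cX$, $\partial(e^mf_j/f_m)/\partial m\neq0$ for at least one $j$.
\end{assumption}

This says that marginal cost at a given output depends on the predetermined inputs. It holds for Cobb--Douglas and CES technologies, except when the inputs are perfect substitutes.

\begin{lem}\label{l:move}
Under Assumptions \ref{a:model} and \ref{a:sub}, $(r_k,r_l)\ne0$ everywhere. Hence the map $(\xi,w)\mapsto(r(\xi,w),\xi)$ is open.
\end{lem}

\begin{proof}
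Put $n(x):=p^m+m-\ln f_m(x)$, so that \eqref{eq:foc} reads $r-\ln\mu(r,u)=n(x)$. If $r_j=0$, differentiating this equation and \eqref{eq:rev} gives $n_mm_j+n_j=0$ and $f_mm_j+f_j=0$. It follows that
\[
\frac{\partial}{\partial m}\Big(\frac{e^mf_j}{f_m}\Big)=\frac{e^m}{f_m}(f_jn_m-f_mn_j)=0 .
\]
By Assumption \ref{a:sub} this cannot hold for both $j$. The map is therefore a submersion.
\end{proof}

Let $F(r,\xi):=Y(r,u)-\omega$ be the value of $f$ that a firm in state $\xi$ needs in order to earn $r$. Fix $(\xi_0,w_0)$, and put $r_0:=r(\xi_0,w_0)$ and $q_0:=F(r_0,\xi_0)$. Let $\cV(\xi_0,w_0)$ be the set of germs at $q_0$ of smooth functions $V(q)$ for which some smooth vector field $Z$ on a neighborhood of $\xi_0$ satisfies
\begin{equation}\label{eq:Z}
ZF(r,\xi)=V(F(r,\xi))\quad\text{for all }(r,\xi)\text{ near }(r_0,\xi_0).
\end{equation}
Here $Z$ differentiates in $\xi$ with $r$ held fixed. Equation \eqref{eq:Z} describes a change of state whose effect on the required inputs depends only on the isoquant. A change in TFP is one example. The next lemma shows that there are few others. The bound of three is Lie's classical bound for Lie algebras of vector fields on the line (see \citealp{olver}); we include the short proof.

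\begin{lem}\label{l:lie}
Under Assumption \ref{a:model}, $\cV:=\cV(\xi_0,w_0)$ is a linear space that contains the constants, is closed under differentiation, and has dimension at most $\min\{d,3\}$. There is a $\lambda\in\R$ such that every $V\in\cV$ solves $V'''=\lambda V'$. In particular, every $V\in\cV$ extends uniquely to an analytic function on $\R$.
\end{lem}

\begin{proof}
Linearity is clear, and $Z=-\partial/\partial\omega$ gives $1\in\cV$. At $\xi=\xi_0$, equation \eqref{eq:Z} makes $V(F(\cdot,\xi_0))$ a linear combination of the $d$ functions $\partial F(\cdot,\xi_0)/\partial\xi_i$. Since $F_r=\mu>0$, it follows that $N:=\dim\cV\le d$.

If $Z_1$ and $Z_2$ correspond to $V_1$ and $V_2$, then
\[
(Z_1Z_2-Z_2Z_1)F=(V_1V_2'-V_2V_1')(F).
\]
So $\cV$ is a Lie algebra under $[V_1,V_2]:=V_1V_2'-V_2V_1'$. In particular $V'=[1,V]\in\cV$. By the Cayley--Hamilton theorem for $d/dq$ on $\cV$, all elements solve a linear differential equation with constant coefficients, and hence are analytic.

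The nonzero elements of $\cV$ have exactly $N$ distinct orders of vanishing at $q_0$. Differentiation lowers a positive order by one, so these orders are $0,\dots,N-1$. If $N\ge2$, the bracket of elements of orders $N-2$ and $N-1$ has order exactly $2N-4$. Thus $2N-4\le N-1$, that is, $N\le3$.

If $N\le2$, the derivatives $V'$ span a space of dimension at most one that is closed under differentiation. So $V''=-\kappa V'$ for a common $\kappa$, and we can take $\lambda=\kappa^2$. If $N=3$, the three brackets of elements of orders $0,1,2$ have orders $0,1,2$, and so brackets span $\cV$. Every operator $[V,\cdot\,]$ is then a sum of commutators and has trace zero. In particular $d/dq=[1,\cdot\,]$ has trace zero. It is also singular, so its characteristic polynomial is $z^3-\lambda z$.
\end{proof}

\begin{prop}\label{p:main}
Suppose that Assumptions \ref{a:model}--\ref{a:sub} hold. For every equivalent structure there is an analytic function $V$ on $\R$, positive on the interval $f(\cX)$ and belonging to $\cV(\xi_0,w_0)$ for every $(\xi_0,w_0)$, such that
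\begin{equation}\label{eq:main}
\tilde f=G(f)\ \text{ on }\cX\ \text{ with }G'=1/V,\qquad\text{and}\qquad \tilde\mu=\mu/V(f(x))\ \text{ for every firm}.
\end{equation}
Thus markups and output elasticities are identified up to at most $\min\{d,3\}$ parameters, one of which is scale.
\end{prop}

\begin{proof}
Write $(\tilde\omega(\xi),\tilde u(\xi))=\Theta(\xi)$ and use these as a second coordinate system on $\Xi$. Fix $(\xi_0,w_0)$, let $x_0$ be the corresponding inputs, and let $\tilde f=G(f)$ near $x_0$ as in Step 2. By Proposition \ref{p:state} and equation \eqref{eq:rev} for both structures,
\[
G(F(r,\xi))=\tilde Y(r,\tilde u(\xi))-\tilde\omega(\xi)
\]
whenever $r=r(\xi,w)$ and $(\xi,w)$ is near $(\xi_0,w_0)$. By Lemma \ref{l:move}, this identity holds for all $(r,\xi)$ near $(r_0,\xi_0)$. Apply the vector field
\begin{equation}\label{eq:Ztilde}
Z=-\partial/\partial\tilde\omega\qquad(\text{with }\tilde u\text{ held fixed}).
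\end{equation}
We get $G'(F)\,ZF=1$, so $1/G'\in\cV(\xi_0,w_0)$.

By Lemma \ref{l:lie}, each $x_0\in\cX$ therefore has a neighborhood on which $f_m/\tilde f_m=V(f)$ for some $V$ analytic on $\R$. Where two such neighborhoods overlap, the two functions $V$ agree on an interval and hence everywhere. Since $\cX$ is connected, one $V$ serves on all of $\cX$. Then $\nabla\tilde f=\nabla f/V(f)$ on $\cX$, which integrates to the first part of \eqref{eq:main}. The second part follows from \eqref{eq:foc}.
\end{proof}

\begin{cor}\label{c:one}
Suppose that $d=1$ and that Assumptions \ref{a:model}--\ref{a:data} and \ref{a:sub} hold. Then $f$, TFP and output are identified up to scale and location, and markups up to scale.
\end{cor}

\begin{proof}
Assumption \ref{a:rel} is empty, and $V$ is a constant $1/b$. By \eqref{eq:Z} and \eqref{eq:Ztilde}, $d\omega/d\tilde\omega=1/b$.
\end{proof}

\subsubsection{The Identified Set with One Demand Shock}

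For $d=2$ we can say exactly when the second parameter is present.

\begin{assumption}[Single crossing]\label{a:sc}
$d=2$ and $\mu_u\ne0$ on $\cD$. The sets $\{u:(r,u)\in\cD\}$ and $\{\omega:(\omega,u)\in\Xi\}$ are intervals.
\end{assumption}

In words, among firms with the same revenue the markup is strictly monotone in the demand shock. Under this condition, revenue and inputs are the only data required.

\begin{lem}\label{l:proxy}
Suppose that Assumptions \ref{a:model} and \ref{a:sc} hold and that revenue is observed without error. Then $a=(r,m)$ satisfies Assumption \ref{a:proxy}.
\end{lem}

\begin{proof}
Given $(r,m,w)$, equation \eqref{eq:foc} determines $\mu(r,u)$ and hence $u$, and \eqref{eq:rev} then determines $\omega$. So $A(\cdot,w)$ is injective. If $dr=dm=0$ at fixed $w$, the same equations give $\mu_u\,du=0$ and then $d\omega=0$. So its Jacobian is nonsingular.
\end{proof}

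Let $B_\kappa(y):=(e^{\kappa y}-1)/\kappa$, with $B_0(y):=y$. We say that demand is \emph{Box--Cox affine with index $\kappa$} if there are smooth functions $\alpha$, $\beta>0$ and $H$, with $H'>0$, such that
\begin{equation}\label{eq:bc}
B_\kappa(Y(r,u))=\alpha(u)+\beta(u)H(r)\quad\text{on }\cD .
\end{equation}
Under Assumptions \ref{a:model}, \ref{a:sub} and \ref{a:sc}, this is equivalent to
\begin{equation}\label{eq:test}
\frac{\partial}{\partial u}\Big(\frac{\mu_r}{\mu}+\kappa\mu\Big)=0\quad\text{on }\cD .
\end{equation}
Indeed, \eqref{eq:bc} gives $e^{\kappa Y}\mu=\beta H'$, and so $\mu_r/\mu+\kappa\mu=H''/H'$. For the converse, note that $\cD$ is open by Lemma \ref{l:move}. Its sections in $u$ are intervals by assumption, and its sections in $r$ are intervals because they are continuous images of connected sets. So \eqref{eq:test} makes $\mu_r/\mu+\kappa\mu$ a function of $r$ alone. Writing that function as $H''/H'$ and integrating twice in $r$ gives \eqref{eq:bc}. Since $\mu_u\neq0$, the index $\kappa$ is unique.

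The class is small but contains familiar cases. The example of subsection \ref{sub:example} has $\kappa=0$. Revenue of the form $e^r=c\,(e^{\kappa y}+u)^\delta$ with $\kappa\delta>0$ has index $\kappa$; this is the constant response demand in \citet{ks}, with the shifter unobserved. Linear demand with unobserved market size, $e^{r-y}=1-e^y/u$, is outside the class, because there $\mu_r/\mu=(\mu-1)(2\mu-1)$.

\begin{prop}\label{p:sharp}
Suppose that Assumptions \ref{a:model}--\ref{a:sc} hold.

(a) If demand is not Box--Cox affine, then $f$ is identified up to scale and location, and markups are identified up to scale.

(b) If demand is Box--Cox affine with index $\kappa$, then the identified set for $f$ consists exactly of the functions $c+G(f)$ with
\begin{equation}\label{eq:set}
G=\frac{B_\kappa}{c_0}\ \ \text{if }c_1=0,\qquad G=\frac{\ln(c_0+c_1B_\kappa)}{c_1}\ \ \text{if }c_1\ne0,
\end{equation}
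where $c\in\R$ and $(c_0,c_1)$ is any pair with $c_0+c_1B_\kappa(f)>0$ on $\cX$. The corresponding markups are
\[
\tilde\mu=\mu\,\frac{e^{\kappa f}}{c_0+c_1B_\kappa(f)} .
\]
They are identified up to scale if and only if $\kappa=0$ and $f(\cX)=\R$.
\end{prop}

\begin{proof}
\emph{Necessity.} Suppose that an equivalent structure has a nonconstant $V$ in Proposition \ref{p:main}. Since $\dim\cV\le2$, we have $V''=-\kappa V'$ for some $\kappa$, and so $V'(q)=Ce^{-\kappa q}$ with $C\ne0$. Equation \eqref{eq:Z} holds near every point $(r(\xi,w),\xi)$. With $Z=Z^\omega\partial_\omega+Z^u\partial_u$, it reads $-Z^\omega+Z^uY_u=V(F)$. Differentiating in $r$ gives
\begin{equation}\label{eq:Zu}
Z^u(\xi)\,\mu_u(r,u)=V'(F(r,\xi))\,\mu(r,u).
\end{equation}
Hence $Z^u\neq0$ and $\mu_u/\mu=Ce^{-\kappa F}/Z^u(\xi)$. Differentiating again in $r$ and using $F_r=\mu$, we get $\partial(\mu_u/\mu)/\partial r=-\kappa\mu_u$. The left side equals $\partial(\mu_r/\mu)/\partial u$, so \eqref{eq:test} holds. This proves (a).

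In case (b), uniqueness of the index shows that every $V$, constant or not, solves $V''=-\kappa V'$. The solutions are $V(q)=e^{-\kappa q}(c_0+c_1B_\kappa(q))$, and integrating $1/V$ gives \eqref{eq:set}.

\emph{Sufficiency.} Let \eqref{eq:bc} hold. The identity $B_\kappa(F+\omega)=e^{\kappa\omega}B_\kappa(F)+B_\kappa(\omega)$ gives
\[
B_\kappa(F(r,\xi))=\alpha^*+\beta^*H(r),\qquad \alpha^*:=e^{-\kappa\omega}(\alpha(u)-B_\kappa(\omega)),\quad\beta^*:=e^{-\kappa\omega}\beta(u).
\]
We claim that $\xi\mapsto(\alpha^*,\beta^*)$ is a diffeomorphism onto an open set. Put $\iota(u):=(1+\kappa\alpha(u))/\beta(u)$. By \eqref{eq:bc}, $\mu=H'/(\iota+\kappa H)$, so $\mu_u\ne0$ implies $\iota'\neq0$ on the interval of values of $u$. Since $(1+\kappa\alpha^*)/\beta^*=\iota(u)$, we recover $u$ smoothly from $(\alpha^*,\beta^*)$. We then recover $\omega$ smoothly from $\beta^*$ if $\kappa\neq0$, and from $\alpha^*$ if $\kappa=0$. This proves the claim.

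Now take $G$ as in \eqref{eq:set} and define
\[
\begin{array}{llll}
\tilde\omega=-\alpha^*/c_0, & \tilde u=\beta^*/c_0, & \tilde Y=\tilde uH(r) & \text{if }c_1=0,\\[4pt]
\tilde\omega=-(\ln\beta^*)/c_1, & \tilde u=(c_0+c_1\alpha^*)/\beta^*, & \tilde Y=c_1^{-1}\ln(\tilde u+c_1H(r))\quad & \text{if }c_1\ne0.
\end{array}
\]
In both cases $\Theta:\xi\mapsto(\tilde\omega,\tilde u)$ is a diffeomorphism onto an open set, and
\[
\tilde Y(r,\tilde u)=G(F(r,\xi))+\tilde\omega .
\]
This is \eqref{eq:rev} for $\tilde f=G(f)$. Its derivative in $r$ is $\tilde\mu=G'\mu>0$, which gives \eqref{eq:foc}. Let the new state be $\Theta(\xi)$, and let it choose the same outcomes as $\xi$ does. Assumptions \ref{a:model}--\ref{a:timing} then hold and the data are unchanged. The constant $c$ is absorbed in $\tilde\omega$.

Finally, $G$ is affine exactly when $c_1=\kappa c_0$. If $\kappa\ne0$, the pair $(c_0,c_1)=(1,0)$ is admissible and gives a nonaffine $G$. If $\kappa=0$, a pair with $c_1\ne0$ is admissible if and only if $f(\cX)$ is bounded above or below.
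\end{proof}

The structures in (b) only relabel the state, and they leave each firm's revenue unchanged as a function of its inputs. Imposing a first-order Markov process or a second-order condition would therefore not exclude them.

\begin{cor}\label{c:tfp}
Suppose that Assumptions \ref{a:model}--\ref{a:sc} hold and that $\tilde f=c+bf$. Then $\tilde u$ is a strictly monotone function of $u$, and $\tilde\omega=b\omega+\delta(u)$ for some function $\delta$. If structures are normalized so that $E[\omega\mid u]$ is constant, then $\delta$ is constant. In that case TFP, output and the log price $r-y$ are determined by the data and the scale and location constants.
\end{cor}

\begin{proof}
Here $V=1/b$, so \eqref{eq:Zu} gives $Z^u=0$, and then \eqref{eq:Z} gives $Z=-b^{-1}\partial_\omega$. Comparing with \eqref{eq:Ztilde}, we find $\partial\tilde u/\partial\omega=0$ and $\partial\tilde\omega/\partial\omega=b$. The sections of $\Xi$ in $\omega$ are intervals, so $\tilde u$ and $\tilde\omega-b\omega$ depend on $u$ alone. The derivative of $\tilde u$ is nonzero because $\Theta$ is a diffeomorphism. The last claims follow from $E[\tilde\omega\mid\tilde u]=bE[\omega\mid u]+\delta(u)$.
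\end{proof}

Some normalization of this kind is unavoidable, since any smooth $\delta(u)$ can be added to both $\omega$ and $Y$. It allocates revenue between productivity and quality and has no effect on markups.

\subsubsection{Comparison to Existing Identification Approaches}

\citet{ks} and \citet{cks} obtain a cardinal measure of TFP from its additive law of motion, and then use the first-order condition in the manner of \citet{gnr}. We obtain isoquants first and TFP last. The two sets of assumptions are not nested. We ask for more smoothness and for Assumption \ref{a:sub}. Moreover, the moving-average model of \citet{cks} satisfies Assumption \ref{a:timing}(b) when the observed history captures what firms know about future demand, but need not do so otherwise. Their restrictions on the shocks also yield identification up to scale in the Box--Cox affine class. Proposition \ref{p:sharp} shows that this part of their conclusion does not extend to general dynamics.

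Conditioning on the history to make predetermined inputs exogenous is the idea of \citet{ahp}, and for $d=1$ our first step reduces to a conditional quantile argument like theirs. The use of variation in densities to handle several unobservables appears in \citet{matzkin} and, for nonlinear independent component analysis, in \citet{hst}. \citet{torg} and \citet{guns} also prove identification by showing that a measure-preserving map is the identity. What we add to these ideas is the closed-curve criterion, the passage from \eqref{eq:env} to the production function, and the classification in Propositions \ref{p:main} and \ref{p:sharp}.

Two other recent approaches use different information. \citet{kmt} place the law of motion on revenue productivity and model markups as a function of observables and fixed effects. \citet{uta} dispenses with a law of motion when three intermediate inputs are observed separately.

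\subsection{Fixing the Remaining Parameters}\label{sub:crs}

\citet{fgt} use global constant returns to scale to identify markups. \citet{ks} observe that a local version fixes their one scale parameter. The local version turns out to be enough here as well.

\begin{assumption}[Local constant returns to scale]\label{a:crs}
In every structure under consideration, $f_m+f_k+f_l=1$ on a known nonempty open set $\mathcal B\subset\cX$.
\end{assumption}

\begin{prop}\label{p:crs}
Suppose that Assumptions \ref{a:model}--\ref{a:sub} and \ref{a:crs} hold, for any $d\geq1$. Then $f$ is identified on all of $\cX$ up to location, and the levels of markups and output elasticities are identified for every firm. If $d\le2$, it suffices that $\mathcal B$ consist of two points at which $f$ takes different values.
\end{prop}

\begin{proof}
By \eqref{eq:main}, $V=1$ on $f(\mathcal B)$. This set contains an interval and $V$ is analytic, so $V\equiv1$. If $d\le2$, then $V'(q)=Ce^{-\kappa q}$. So $V$ is constant or strictly monotone, and two values suffice.
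\end{proof}

No exception is made here for Box--Cox affine demand, and returns to scale outside $\mathcal B$ are recovered from the data.

\subsection{Identification in Alternative Settings}\label{sub:alt}

\subsubsection{Observed Demand Shifters}

Let demand depend also on an observed $z$, and suppose that $\cX$ is the same for all $z$. The results apply conditionally on each $z$, with $f$ common to all of them. For $d=1$, Corollary \ref{c:one} gives $\tilde f=c+bf$ and $\tilde\omega=b\omega+\delta(z)$. If Assumption \ref{a:timing} holds with $(w,z)$ in place of $w$, the distribution of $\tilde\omega$ given $h$ does not depend on $z$, and so $\delta$ is constant. This is the conclusion of Corollary 1 of \citet{ks}, with measurement error in revenue allowed as it is there. Their additive independent innovation is not needed, and neither is their rank condition: TFP may even be independent over time.

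\subsubsection{Failure of Relevance}

One might hope that the economic structure makes Assumption \ref{a:rel} redundant, or that it is enough for the history to be informative everywhere. Both are false.

\begin{prop}\label{p:counter}
For $d=2$ and $a=(r,m)$, there is a continuum of equivalent structures that satisfy Assumption \ref{a:sub} and $\mu_u\neq0$, in which some $L_h$ is nonconstant on every open set, and whose isoquants are not all the same.
\end{prop}

\begin{proof}
Define demand, for $u>0$ and a parameter $\psi\in(0,\pi/4)$, by
\[
e^r=u(\cos\psi+\sin\psi),\qquad y=\psi+\ln(u\cos\psi).
\]
Both expressions increase in $\psi$, and $\mu=dy/dr=1+\tan\psi$. At fixed $r$, a larger $u$ means a smaller $\psi$, so $\mu_u<0$.

Let $p^m=0$ and $|k-\pi/8|<\epsilon$. Labor plays no role; one can replace $k$ by $k+l$ to give it one. For $\nu$ near $1$, define $\theta_\nu(k)\in(0,\pi/4)$, $c_\nu(k)$ and $f^\nu$ by
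\[
\nu(\cos\theta_\nu+\sin\theta_\nu)=\cos k+\sin k,\qquad c_\nu=\nu\cos\theta_\nu-\cos k,\qquad f^\nu=\theta_\nu+\ln(e^m+c_\nu).
\]
Define the state by $ue^{i\omega}=\nu+\zeta$ with $|\omega|<\pi/2$. Given $(w,h)$, the complex variable $\zeta$ has density proportional to $\exp(-\varsigma_h|\zeta|^2)$ on the disc $|\zeta|<\epsilon$, where $\varsigma_h$ varies with $h$. Let the firm choose
\[
\psi=\theta_\nu+\omega,\qquad M=u\cos\psi-c_\nu .
\]
For small $\epsilon$ and $|\nu-1|$, we have $\psi\in(0,\pi/4)$ and $M>0$. Then $f^\nu+\omega=y$ and $f_m^\nu=M/(u\cos\psi)=\mu s$, which are \eqref{eq:rev} and \eqref{eq:foc}. Since $\Pi=u\sin\psi+c_\nu$,
\[
M+i\Pi=e^{i\theta_\nu}(\nu+\zeta)-(1-i)c_\nu=e^{ik}+e^{i\theta_\nu}\zeta .
\]
This verifies Assumption \ref{a:proxy}. The distribution of $\zeta$ is invariant under rotation, so the distribution of $(M,\Pi)$ given $(w,h)$ does not depend on $\nu$. Each $L_h$ with $\varsigma_h\neq\varsigma_{h_0}$ is strictly monotone in $|\zeta|$.

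Finally, $e^mf^\nu_k/f^\nu_m=\theta_\nu'(e^m+c_\nu)+c_\nu'$ with $\theta_\nu'>0$, so Assumption \ref{a:sub} holds. For $\nu=1$ this expression is $e^m$. It is the same for another $\nu$ only if $\theta_\nu'=1$, that is, only if $\nu(\cos\theta_\nu-\sin\theta_\nu)=\cos k-\sin k$. Together with the definition of $\theta_\nu$, this gives $\nu e^{i\theta_\nu}=e^{ik}$ and so $\nu=1$.
\end{proof}

In this example the history predicts only the dispersion of the state. The likelihood ratios are constant on circles, and the data cannot reveal how fast firms move around them as capital changes.

\subsubsection{Unrestricted Demand Heterogeneity}

Now let $u$ lie in an arbitrary measurable space, so that each firm may have its own demand curve, and drop Assumption \ref{a:proxy}. A structure now consists of $f$, $Y(\cdot,u)$, $m(\xi,\cdot)$ and $r(\xi,\cdot)$ that are smooth and satisfy Assumption \ref{a:model}(b) and (c), together with a distribution of $\xi$ given $(w,h)$ that does not depend on $w$. We require $E[\sup_{w\in K}|\Pi_j(\xi,w)|\mid h]<\infty$ for compact $K\subset\cW$. The distribution of $(r,m)$ given each $(w,h)\in\cW\times\cH$ is known. Without proxies, the independence of $\xi$ and $w$ given $h$ no longer follows from timing alone.

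\begin{prop}\label{p:inf}
(a) In this setting, $G(f)$ belongs to an equivalent structure for every smooth $G$ with $G'>0$.

(b) Suppose that, for each $w$, the only continuous integrable function $\delta(m)$ with $E[\delta(m)\mid\Pi,w,h]=0$ a.s.\ for all $h\in\cH$ is zero on the support of $m$. Then $f_k/f_m$ and $f_l/f_m$ are identified on that support. Under global constant returns to scale, so is the markup $\mu=[s(1+f_k/f_m+f_l/f_m)]^{-1}$.
\end{prop}

\begin{proof}
(a) Take $\tilde\omega=0$, $\tilde u=\xi$ and $\tilde Y(r,\tilde u)=G(Y(r,u)-\omega)$.

(b) Equation \eqref{eq:env} uses only \eqref{eq:rev} and \eqref{eq:foc}. Let $\chi$ be smooth with $\chi'$ compactly supported. Dominated convergence gives an identity of the type used by \citet{hm}:
\[
\frac{\partial}{\partial j}E[\chi(\Pi)\mid w,h]=E\big[\chi'(\Pi)\,Mf_j/f_m\mid w,h\big].
\]
The left side is known. As $\chi'$ is arbitrary, $\delta:=M(f_j/f_m-\tilde f_j/\tilde f_m)$ satisfies $E[\delta\mid\Pi,w,h]=0$, and so $\delta=0$. The markup formula follows from \eqref{eq:foc} and $f_m+f_k+f_l=1$.
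\end{proof}

By (a), local constant returns to scale says nothing in this setting about markups on isoquants away from $\mathcal B$. Some limit on demand heterogeneity is thus necessary for Proposition \ref{p:crs}.

\section{Concluding Remarks}\label{sec:conclusion}

Persistent demand shocks that are correlated with productivity do not prevent the identification of markups from revenue. The timing of inputs reveals how firms in the same state respond to capital and labor, the envelope theorem turns these responses into isoquants, and Hicks neutrality leaves at most three parameters free. With one demand shock the identified set is known exactly, and local constant returns to scale determines all markups for any finite number of shocks.

Several questions remain. When revenue and material are the only proxies for two shocks, we need revenue to be measured without error. For $d\ge3$ we bound the identified set but do not describe it exactly. We have treated labor as predetermined, and we have not developed an estimator.

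\end{document}
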